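\documentclass[oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
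\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}

\title{Depth zero for the cohomology of finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Duflot, the mod $p$ cohomology ring of a finite group of order divisible by $p$ has positive depth. We show that this fails for finite group schemes in every positive characteristic, already for restricted Lie algebras. To this end, we give a criterion for the socle class supplied by Tate duality to ascend to a torsion class in the cohomology of a split abelian extension. Our examples are built from products of special linear Lie algebras. In particular, every restricted Lie algebra is a retract of one whose cohomology ring has depth zero and positive Krull dimension.
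\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a connected, finitely generated, graded-commutative algebra over a field $k$, and let $\fm=A^{>0}$. The most basic question about the depth of $A$ is whether it is positive. This is the case precisely when $\fm$ contains a homogeneous non-zero-divisor or, in terms of local cohomology, when
\[
H^0_{\fm}(A)=0 .
\]
Thus $A$ has depth zero if and only if some nonzero element is annihilated by everything of positive degree.

For the cohomology of a finite group $G$ over a field of characteristic $p$, Duflot \cite{Duflot} proved that the depth of $H^*(G,k)$ is at least the $p$-rank of the center of a Sylow $p$-subgroup. Consequently, the depth is positive as soon as the Krull dimension is. This is one of the basic theorems on the commutative algebra of group cohomology, for which we refer to Benson's survey \cite{Benson}. Its proof has two steps. Restriction to a Sylow subgroup is injective, and a central subgroup of order $p$ gives rise to a non-zero-divisor. A short proof of the second step is due to Broto and Henn \cite{BrotoHenn}.

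Much of the theory has been extended from finite groups to finite group schemes. The cohomology ring is finitely generated by work of Friedlander and Suslin \cite{FS}, and Tate duality and its local versions hold by work of Benson, Iyengar, Krause, and Pevtsova \cite{BIKP}. It is therefore natural to ask whether the cohomology ring of a finite group scheme has positive depth whenever it has positive Krull dimension. There is some evidence that it does. The argument of Broto and Henn carries over to unipotent group schemes. At the other extreme, the cohomology of the first Frobenius kernel of a reductive group is the coordinate ring of the nilpotent cone when $p$ exceeds the Coxeter number \cite{AJ,FP1}; for smaller primes see \cite{BNPP}, and for the higher Frobenius kernels of $SL_2$ see \cite{Ngo}. However, there is no Sylow theorem to reduce the general case to the unipotent one. As far as we know, the question has remained unanswered even for group schemes of height one, that is, for restricted Lie algebras.

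We show that the answer is negative. Recall that each linear form $\phi$ on a restricted Lie algebra $\fg$ determines a class $z_\phi\in H^2(\fg,k)$, and that $H^*(\fg,k)$ is finite over the subalgebra generated by these classes.

\begin{thm*}[Theorem \ref{thm:main}]
Let $k$ be algebraically closed of characteristic $p>0$, let $\fk$ be a restricted Lie algebra, and let $n\ge p+1$. There is a restricted Lie algebra $\fg$, having $\fk$ as a retract, and a nonzero class $x\in H^n(\fg,k)$ such that $z_\phi x=0$ for all $\phi\in\fg^*$. The ring $H^*(\fg,k)$ has depth zero and positive Krull dimension.
\end{thm*}

The Lie algebra $\fg$ is explicit. For $\fk=0$ it is the semidirect product of $\fsl_{2p}^{\times(p-1)}$ with a module, and it comes from an algebraic group.

\begin{cor*}[Corollaries \ref{cor:group} and \ref{cor:detection}]
Over every field $F$ of positive characteristic there is a smooth connected affine algebraic group $G$ such that $H^*(G_1,F)$ has depth zero and positive Krull dimension, where $G_1$ is the first Frobenius kernel. Over an algebraic closure of $F$, some nonzero class of positive degree restricts to zero on every unipotent restricted subalgebra of $\Lie(G)$.
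\end{cor*}

The class $x$ comes from duality. For an indecomposable non-projective module $X$ over a restricted Lie algebra $\fh$, Tate duality provides a class in degree $-1$ which vanishes on every map to $X$ that is not a split epimorphism. This is the class of the almost split sequence. Its behavior under restriction and tensor products was exploited for groups by Auslander and Carlson \cite{AC}, and negative Tate cohomology was related to depth by Benson and Carlson \cite{BC}. After passing to a syzygy $Y$ of $X$, the class lies in $\Ext^j_{\fh}(X,Y)$ with $j>0$. By a familiar device, it then appears in the cohomology of
\[
\fg=\fh\ltimes(X\oplus Y^*).
\]

The difficulty is that the ideal $X\oplus Y^*$ contributes new polynomial generators to the cohomology. For a finite group, some polynomial in them would be a non-zero-divisor. The main point of this paper is that, for a Lie algebra, all of them can annihilate the class. Theorem \ref{thm:criterion} shows that this happens if $X^*$ and $Y$ are spanned by the images of the operators $e^{p-1}$, where $e$ runs through the elements of $\fh$ with $e^{[p]}=0$ over which $X$ is not projective. In Section \ref{sec:examples} we use central characters to meet this condition.

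\subsection*{Conventions}
Unless stated otherwise, $k$ is an algebraically closed field of characteristic $p>0$, and the prime $2$ is allowed. Lie algebras and modules are finite-dimensional and restricted, and subalgebras and homomorphisms are restricted. We write $u(\fg)$ for the restricted enveloping algebra, and $H^*(\fg)=\Ext^*_{u(\fg)}(k,k)$. This is the cohomology ring of the corresponding group scheme of height one \cite[I.9.6]{Jantzen}. The derived category of all $u(\fg)$-modules is denoted by $D(\fg)$. Complexes are indexed homologically, so that the module $M$ in $M[n]$ has degree $n$.

\section{Depth and duality}

This section collects what we need about the cohomology ring and the stable category. We also recall the part of Duflot's theorem that does hold for Lie algebras.

\subsection{The cohomology ring}
For $\phi\in\fg^*$, let $z_\phi\in H^2(\fg)$ be the class of the central extension $\fg\times k$ with $p$-map $(y,t)^{[p]}=(y^{[p]},\phi(y)^p)$. These classes go back to Hochschild \cite{Hochschild}. They have the following properties.
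\begin{enumerate}
\item[(H1)] We have $z_{\phi+\psi}=z_\phi+z_\psi$ and $z_{t\phi}=t^pz_\phi$ for $t\in k$. If $f\colon\fg'\to\fg$ is a homomorphism, then $f^*z_\phi=z_{\phi\circ f}$.
\item[(H2)] The ring $H^*(\fg)$ is a finitely generated module over the subalgebra generated by the classes $z_\phi$; see \cite{FP2,FS}.
\item[(H3)] If $\fg=kc$ is one-dimensional with $c^{[p]}=0$, and $\phi\neq0$, then $z_\phi$ is a non-zero-divisor in $H^*(\fg)=\Ext^*_{k[c]/(c^p)}(k,k)$.
\end{enumerate}

\begin{lem}\label{lem:depth}
If a nonzero homogeneous class $x\in H^*(\fg)$ satisfies $z_\phi x=0$ for all $\phi\in\fg^*$, then $H^*(\fg)$ has depth zero.
\end{lem}
\begin{proof}
By (H2), the ideal generated by $x$ is finite-dimensional. A nonzero element of largest degree in this ideal is annihilated by $H^{>0}(\fg)$.
\end{proof}

\subsection{Central elements}
A Lie algebra is called unipotent if its $p$-map is nilpotent. The next result is the analog of Duflot's theorem for a $p$-group, and the proof is that of Broto and Henn \cite{BrotoHenn}.

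\begin{prop}\label{prop:duflot}
Let $c\in\fu$ be central with $c^{[p]}=0$, and let $\phi\in\fu^*$ satisfy $\phi(c)\ne0$. Then $z_\phi$ is a non-zero-divisor in $H^*(\fu)$. Such $c$ and $\phi$ exist if $\fu$ is unipotent and nonzero.
\end{prop}
\begin{proof}
Addition is a split surjective homomorphism $kc\times\fu\to\fu$. It induces an injective ring map
\[
\Delta\colon H^*(\fu)\to H^*(kc)\otimes H^*(\fu).
\]
By (H1) we have $\Delta(z_\phi)=\zeta\otimes1+1\otimes z_\phi$, and $\zeta$ is a non-zero-divisor by (H3). Considering the terms of highest degree in the first factor, we see that $\Delta(z_\phi)$ is a non-zero-divisor. Hence so is $z_\phi$.

If $\fu$ is unipotent and nonzero, then its center is nonzero by Engel's theorem. The center is closed under the nilpotent $p$-map, so it contains an element $c\neq0$ with $c^{[p]}=0$.
\end{proof}

\subsection{Tate duality}
The stable category $\stmod(\fh)$ is the quotient of the bounded derived category of finite-dimensional $\fh$-modules by the perfect complexes \cite{Rickard}. In particular, every bounded complex defines an object of $\stmod(\fh)$, and a module is zero there if and only if it is projective. Tensor products and restriction to subalgebras pass to stable categories. We write $\sHom_{\fh}$ for morphisms in $\stmod(\fh)$, and recall that $\sHom_{\fh}(M,Y[n])=\Ext^n_{\fh}(M,Y)$ for modules $M$ and $Y$ and $n>0$.

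\begin{lem}\label{lem:range}
Let $C$ be a bounded complex of $\fh$-modules with no homology in degrees above $w$, and let $Y$ be a module. For $n>w$, the natural map
\[
\Hom_{D(\fh)}(C,Y[n])\to\sHom_{\fh}(C,Y[n])
\]
is an isomorphism.
\end{lem}
\begin{proof}
Choose a bounded below complex $P$ of finitely generated projective modules which is quasi-isomorphic to $C$. The terms of degree less than $w$ form a perfect subcomplex $P_{<w}$, and there is a triangle
\[
P_{<w}\to C\to M[w],\qquad M=\coker(P_{w+1}\to P_w).
\]
As $n>w$, there are no nonzero maps from $P_{<w}$ or $P_{<w}[1]$ to $Y[n]$ in $D(\fh)$. Therefore both sides identify with $\Ext^{n-w}_{\fh}(M,Y)$.
\end{proof}

Tate duality for $\fh$ states that there is a one-dimensional module $\delta$, the modular character, and an isomorphism
\begin{equation}\label{eq:tate}
\sHom_{\fh}(X,C)^*\cong\sHom_{\fh}(C,\delta\otimes X[-1]),
\end{equation}
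natural in $X,C\in\stmod(\fh)$; see \cite{BIKP}. We use it through the following standard consequence.

\begin{lem}\label{lem:socle}
Let $X$ be an indecomposable non-projective $\fh$-module. There is a nonzero map $\xi\colon X\to\delta\otimes X[-1]$ in $\stmod(\fh)$ such that $\xi\circ g=0$ for every map $g\colon C\to X$ in $\stmod(\fh)$ which is not a split epimorphism.
\end{lem}
\begin{proof}
The algebra $\sHom_{\fh}(X,X)$ is local. Choose a nonzero linear form $\lambda$ on it which vanishes on the radical, and let $\xi$ correspond to $\lambda$ under \eqref{eq:tate}. By naturality, $\xi\circ g$ corresponds to the form $f\mapsto\lambda(g\circ f)$ on $\sHom_{\fh}(X,C)$. If $g$ is not a split epimorphism, then $g\circ f$ is never invertible, so this form is zero.
\end{proof}

\section{Ascent along abelian extensions}

We now describe the cohomology of a split abelian extension of $\fh$ inside $D(\fh)$. This allows us to test products with the class $\xi$ on one-dimensional subalgebras, and leads to a criterion for depth zero.

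\subsection{The bar complex}
Let $V$ be an $\fh$-module, regarded as an abelian Lie algebra with zero $p$-map. Put $\fg=\fh\ltimes V$, and let $\pi\colon\fg\to\fh$ be the projection. The algebra
\[
u(V)=S(V)/(v^p:v\in V)
\]
is graded by polynomial degree, which we call \emph{weight}, and $\fh$ acts on it by derivations. Let $B(V)$ be its normalized bar complex, whose term of degree $n$ is the $n$-th tensor power of the augmentation ideal. As a complex of $\fh$-modules, it decomposes by weight:
\[
B(V)=\bigoplus_{w\ge0}B^w(V).
\]
Here $B^0(V)=k$, and for $w>0$ the complex $B^w(V)$ is finite-dimensional and lies in degrees $1,\dots,w$.

\begin{lem}\label{lem:bar}
For $\fh$-modules $M$ and $N$, there is an isomorphism
\[
\Ext^n_{\fg}(\pi^*M,\pi^*N)\cong\Hom_{D(\fh)}(B(V)\otimes M,N[n]),\qquad\alpha\mapsto\widetilde\alpha,
\]
with the following properties.
\begin{enumerate}
\item For $\eta\in\Ext^j_{\fh}(N,N')$, the composite $\pi^*\eta\circ\alpha$ corresponds to $\eta\circ\widetilde\alpha$.
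\item For $z\in H^2(\fg)$ and $\eta\in\Ext^j_{\fh}(M,N)$, the product $z\cdot\pi^*\eta$ corresponds to $\eta\circ(\widetilde z\otimes1_M)$.
\item Suppose given a homomorphism $\fh'\to\fh$, an $\fh'$-module $V'$, and an $\fh'$-linear map $V'\to V$. The pullback of $z\in H^n(\fg)$ to $\fh'\ltimes V'$ corresponds to the composite $B(V')\to B(V)\xrightarrow{\widetilde z}k[n]$ in $D(\fh')$.
\end{enumerate}
\end{lem}
\begin{proof}
The functor $\pi^*\colon D(\fh)\to D(\fg)$ has the left adjoint $k\otimes^{\mathbf L}_{u(V)}-$. Consider the bar resolution $R=u(V)\otimes B(V)$ of $k$. It is a complex of $\fg$-modules, with $V$ acting on the first factor and $\fh$ acting diagonally. The complex $R\otimes\pi^*M$ resolves $\pi^*M$ by modules which are free over $u(V)$. Hence the left adjoint sends $\pi^*M$ to $B(V)\otimes M$, and the isomorphism is that of the adjunction. This also gives (1).

The unit of the adjunction at $\pi^*M$ is represented by
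\[
\pi^*M\xleftarrow{\ \simeq\ }R\otimes\pi^*M\longrightarrow\pi^*(B(V)\otimes M),
\]
so it is the unit at $k$ tensored with $\pi^*M$. It follows that $z\otimes1_{\pi^*M}$ corresponds to $\widetilde z\otimes1_M$, and (2) follows from (1). Finally, (3) holds because the bar resolution is natural in the pair $(\fh,V)$.
\end{proof}

We say that $z\in H^n(\fg)$ has weight $w$ if $\widetilde z$ vanishes on all summands of $B(V)$ other than $B^w(V)$. In that case we regard $\widetilde z$ as a map $B^w(V)\to k[n]$. For $t\in k^\times$, the automorphism $(h,v)\mapsto(h,tv)$ of $\fg$ acts on $B^w(V)$ by $t^w$. Writing $\fg^*=\fh^*\oplus V^*$, we deduce from (H1) that $z_\phi$ has weight $0$ for $\phi\in\fh^*$, and that $z_\ell$ has weight $p$ for $\ell\in V^*$.

\subsection{Stable vanishing}
The following notion isolates the property of a class that will make it annihilate $\xi$.

\begin{defn}
Let $e\in\fh$ be a nonzero element with $e^{[p]}=0$. A class $z\in H^2(\fg)$ of weight $w$ \emph{vanishes stably at $e$} if the map $\widetilde z\colon B^w(V)\to k[2]$ becomes zero in $\stmod(ke)$.
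\end{defn}

\begin{lem}\label{lem:vanish}
Let $e\in\fh$ be a nonzero element with $e^{[p]}=0$.
\begin{enumerate}
\item If $\phi\in\fh^*$ and $\phi(e)=0$, then $z_\phi$ vanishes stably at $e$.
\item If $\ell\in e^{p-1}V^*$, then $z_\ell$ vanishes stably at $e$.
\end{enumerate}
\end{lem}
\begin{proof}
By (H1) and Lemma \ref{lem:bar}(3), we may assume that $\fh=ke$. In (1) we then have $\phi=0$, and there is nothing to prove.

For (2), write $\ell=e^{p-1}\ell'$, and assume that $\ell\neq0$. The submodule of $V^*$ generated by $\ell'$ is free of rank one over $u(ke)=k[e]/(e^p)$. Its dual is a free quotient of $V$ through which $\ell$ factors. By naturality again, we may thus assume that $V$ is free.

Since $e\ell=0$, the form $\ell$ is a map of modules from $V$ to the trivial module $k$. It defines a homomorphism
\[
ke\ltimes V\to0\ltimes k,
\]
and $z_\ell$ is pulled back along this homomorphism. Over the zero Lie algebra, every morphism in the derived category is represented by a chain map. By Lemma \ref{lem:bar}(3), it follows that $\widetilde z_\ell$ is represented by a chain map $B^p(V)\to k[2]$ of complexes of $ke$-modules. This chain map is zero in degree $1$, so it factors through the quotient $Q$ of $B^p(V)$ by its term of degree $1$.

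The terms of $Q$ are direct sums of modules
\[
S^{a_1}(V)\otimes\dots\otimes S^{a_r}(V),\qquad r\ge2,\quad a_i>0,\quad a_1+\dots+a_r=p .
\]
Each $a_i$ is less than $p$, so $S^{a_i}(V)$ is a direct summand of the projective module $V^{\otimes a_i}$. Therefore $Q$ is perfect, and $\widetilde z_\ell$ is zero in $\stmod(ke)$.
\end{proof}

\subsection{A criterion for depth zero}
Fix an indecomposable non-projective $\fh$-module $X$, an integer $j\ge1$, and a module $Y$ which is isomorphic to $\delta\otimes X[-j-1]$ in $\stmod(\fh)$. The map of Lemma \ref{lem:socle} then becomes a nonzero class
\[
\xi\in\sHom_{\fh}(X,Y[j])=\Ext^j_{\fh}(X,Y).
\]

\begin{prop}\label{prop:kill}
Let $V$ be any $\fh$-module, and let $z\in H^2(\fh\ltimes V)$ have weight $w\le j+1$. Suppose that $z$ vanishes stably at an element $e$ such that $X$ is not projective over $ke$. Then $z\cdot\pi^*\xi=0$.
\end{prop}
\begin{proof}
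By Lemma \ref{lem:bar}(2), we must show that the composite
\[
B^w(V)\otimes X\xrightarrow{\ \widetilde z\otimes1\ }X[2]\xrightarrow{\ \xi\ }Y[j+2]
\]
is zero in $D(\fh)$. The source lies in degrees at most $w$, and $j+2>w$. By Lemma \ref{lem:range}, it suffices to show that the composite is zero in $\stmod(\fh)$.

By Lemma \ref{lem:socle}, this holds unless $\widetilde z\otimes1$ is a split epimorphism in $\stmod(\fh)$. If it were, it would also be a split epimorphism in $\stmod(ke)$. There it is the zero map, so $X$ would be projective over $ke$, contrary to our assumption.
\end{proof}

We can now state the criterion.

\begin{thm}\label{thm:criterion}
Let $X$, $j$, and $Y$ be as above, with $j\ge p-1$. Let $\cE\subseteq\fh$ be a set of elements $e$ such that $e^{[p]}=0$ and $X$ is not projective over $ke$. Assume that the following conditions hold:
\begin{enumerate}
\item The set $\cE$ contains two linearly independent elements.
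\item We have $X^*=\sum_{e\in\cE}e^{p-1}X^*$ and $Y=\sum_{e\in\cE}e^{p-1}Y$.
\end{enumerate}
Put $\fg=\fh\ltimes(X\oplus Y^*)$. Then there is a nonzero class $x\in H^{j+2}(\fg)$ such that $z_\phi x=0$ for all $\phi\in\fg^*$. In particular, $H^*(\fg)$ has depth zero.
\end{thm}
\begin{proof}
Put $V=X\oplus Y^*$ and $M=X\otimes Y^*$. We first construct $x$. The complex $B(V)$ is bigraded by the weights in $X$ and in $Y^*$. Its summand of biweight $(1,1)$ is
\[
(X\otimes Y^*)\oplus(Y^*\otimes X)\longrightarrow X\otimes Y^*,
\]
in degrees $2$ and $1$, where the differential is, up to sign, the multiplication of $u(V)$. This complex is quasi-isomorphic to $M[2]$. We obtain a split epimorphism $q\colon B(V)\to M[2]$ in $D(\fh)$. Let $\iota\in H^2(\fg,\pi^*M)$ be the class with $\widetilde\iota=q$, and let $\xi'\in\Ext^j_{\fh}(M,k)$ be the class adjoint to $\xi$. Define
\[
x=\pi^*\xi'\circ\iota\in H^{j+2}(\fg).
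\]
By Lemma \ref{lem:bar}(1), we have $\widetilde x=\xi'\circ q$. This is nonzero, because $\xi'\ne0$ and $q$ is a split epimorphism.

Next, let $I\subseteq\fg^*$ be the set of forms $\phi$ with $z_\phi\cdot\pi^*\xi=0$. It is a linear subspace by (H1). Since $p\le j+1$, Proposition \ref{prop:kill} applies to classes of weight $0$ and of weight $p$. Together with Lemma \ref{lem:vanish}, it shows that for each $e\in\cE$ the subspace $I$ contains
\[
\{\phi\in\fh^*:\phi(e)=0\}\qquad\text{and}\qquad e^{p-1}V^* .
\]
The subspaces of the first kind span $\fh^*$ by (1). Those of the second kind span $V^*=X^*\oplus Y$ by (2). Hence $I=\fg^*$.

Finally, the adjunction $\Ext^*_{\fg}(\pi^*X,\pi^*Y)\cong\Ext^*_{\fg}(\pi^*M,k)$ is $H^*(\fg)$-linear. For every $\phi\in\fg^*$ we therefore have $z_\phi\cdot\pi^*\xi'=0$, and so
\[
z_\phi x=(z_\phi\cdot\pi^*\xi')\circ\iota=0 .
\]
The last assertion follows from Lemma \ref{lem:depth}.
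\end{proof}

\begin{rem}
Condition (2) cannot hold if $\fh$ is unipotent, since $X^*$ then has a trivial quotient. This agrees with Proposition \ref{prop:duflot}. The condition asks for elements $e$ with many Jordan blocks of size $p$ on $X$, although $X$ must also have a smaller block for each of them. In the next section we meet both requirements by taking tensor products.
\end{rem}

\section{Examples}\label{sec:examples}

In this section we verify the hypotheses of Theorem \ref{thm:criterion} for products of special linear Lie algebras, and deduce the results stated in the introduction.

\subsection{Special linear Lie algebras}
Let $S$ be the product of $p-1$ copies of $SL_{2p}$, and put $\fs=\Lie(S)=\fsl_{2p}^{\times(p-1)}$. The identity matrix of size $2p$ has trace zero. It defines a central element $c_i$ in the $i$-th factor of $\fs$. Let
\[
\cE=\{(e_1,\dots,e_{p-1})\in\fs:\text{each $e_i$ is a nilpotent matrix of rank one}\}.
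\]
This set is stable under conjugation by $S$, and it contains two linearly independent elements. Since $e_i^2=0$, each $e\in\cE$ satisfies $e^{[p]}=0$.

\begin{lem}\label{lem:span}
Let $U$ be a finite-dimensional rational $S$-module on which each $c_i$ acts invertibly. Then $U=\sum_{e\in\cE}e^{p-1}U$.
\end{lem}
\begin{proof}
The sum is an $S$-submodule. If it is proper, then $U$ has a simple quotient $L$ on which $e^{p-1}$ acts as zero for all $e\in\cE$. Write $L=L_1\otimes\dots\otimes L_{p-1}$, where the $L_i$ are simple $SL_{2p}$-modules.

The nilpotent matrices of rank one span $\fsl_{2p}$, because they include the matrix units $E_{ab}$ and the matrices $E_{aa}-E_{ab}+E_{ba}-E_{bb}$ for $a\neq b$. As $c_i$ acts invertibly on $L_i$, some such matrix $e_i$ acts nontrivially on $L_i$. It acts nilpotently, so there is a vector $v_i\in L_i$ with $e_iv_i\ne0$ and $e_i^2v_i=0$. For $e=(e_1,\dots,e_{p-1})$ we find
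\[
e^{p-1}(v_1\otimes\dots\otimes v_{p-1})=(p-1)!\;e_1v_1\otimes\dots\otimes e_{p-1}v_{p-1}\ne0,
\]
which is a contradiction.
\end{proof}

Let $X=X_1\otimes\dots\otimes X_{p-1}$, where $X_i=k^{2p}$ is the natural module of the $i$-th factor of $S$. This is a simple $\fs$-module on which each $c_i$ acts as the identity.

\begin{lem}\label{lem:nonproj}
For every $e\in\cE$, the module $X$ is not projective over $ke$.
\end{lem}
\begin{proof}
The matrix $e_i$ has one Jordan block of size $2$ and $2p-2\geq 2$ blocks of size $1$. Thus each $X_i$ has a trivial direct summand over $ke$, and hence so does $X$.
\end{proof}

\subsection{Cohomology rings of depth zero}
We recall that the Steinberg module $\St$ of $S$ is a rational $S$-module which is simple and projective over $u(\fs)$; see \cite[II.3.18 and II.10.2]{Jantzen}. We use it to construct syzygies which carry an action of $S$.

\begin{thm}\label{thm:main}
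Let $\fk$ be a Lie algebra and let $n\ge p+1$. There is a Lie algebra $\fg$, having $\fk$ as a retract, and a nonzero class $x\in H^n(\fg)$ such that $z_\phi x=0$ for all $\phi\in\fg^*$. The ring $H^*(\fg)$ has depth zero and positive Krull dimension.
\end{thm}
\begin{proof}
Put $\fh=\fs\times\fk$ and $j=n-2\ge p-1$. We regard $X$ as an $\fh$-module with trivial action of $\fk$. It is simple, and it is not projective by Lemma \ref{lem:nonproj}.

Consider
\[
P=\St^*\otimes\St\otimes u(\fk),
\]
where $S$ acts on the first two factors and $\fk$ acts on the third by left multiplication. This module is projective over $u(\fh)=u(\fs)\otimes u(\fk)$. Evaluation and augmentation define a surjection $P\to k$ which commutes with the actions of $S$ and $\fk$. Its kernel $K$ is isomorphic to $k[-1]$ in $\stmod(\fh)$. Hence
\[
Y=\delta\otimes K^{\otimes(j+1)}\otimes X
\]
is isomorphic to $\delta\otimes X[-j-1]$ in $\stmod(\fh)$.

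The Lie algebra $\fs$ is perfect, so it acts trivially on $\delta$. The action of $\fs$ on $Y$ therefore comes from a rational action of $S$. By Schur's lemma each $c_i$ acts on $\St$ by a scalar, so it acts as zero on $P$ and on $K$. It follows that $c_i$ acts as $1$ on $Y$ and as $-1$ on $X^*$. By Lemma \ref{lem:span}, the set $\cE\subseteq\fs\subseteq\fh$ satisfies condition (2) of Theorem \ref{thm:criterion}. The other hypotheses on $\cE$ were checked in the previous subsection. We obtain the required class $x$ for
\[
\fg=(\fs\times\fk)\ltimes V,\qquad V=X\oplus Y^*,
\]
and $H^*(\fg)$ has depth zero.

Clearly $\fk$ is a retract of $\fg$. By (H1) and (H2), the ring $H^*(V)$ is finite over the image of $H^*(\fg)$. Since $H^*(V)$ has Krull dimension $\dim V$, the Krull dimension of $H^*(\fg)$ is at least $\dim V>0$.
\end{proof}

\begin{ex}
Let $p=2$ and $\fk=0$. Then $\fs=\fsl_4$, the module $X$ is the natural representation, and for $n=3$ the module $Y$ is a second syzygy of $X$. The class $\xi\in\Ext^1_{\fs}(X,Y)$ is that of the almost split sequence ending in $X$, up to projective summands. It gives a nonzero element of $H^3(\fsl_4\ltimes(X\oplus Y^*))$ which generates a finite-dimensional ideal.
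\end{ex}

\begin{cor}\label{cor:group}
Let $F$ be any field of characteristic $p$. There is a smooth connected affine algebraic group $G$ over $F$ such that $H^*(G_1,F)$ has depth zero and positive Krull dimension.
\end{cor}
\begin{proof}
Apply the construction above with $k=\overline{\F}_p$ and $\fk=0$. Then $\delta$ is trivial, and $S$, $\St$, $X$, and $Y$ are defined over $\F_p$. Hence so is the group $G=S\ltimes V$, where $V$ is regarded as a vector group, and its Lie algebra over $k$ is $\fg$.

The cohomology ring of $G_1$ commutes with extension of the ground field. So do its Krull dimension and the annihilator of its finitely generated maximal ideal. The result over $k$ therefore descends to $\F_p$, and then extends to $F$.
\end{proof}

\subsection{Failure of detection}
We conclude by observing that the class $x$ is invisible on all subalgebras that could play the role of a Sylow subgroup.

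\begin{cor}\label{cor:detection}
Let $\fg$ and $x$ be as in Theorem \ref{thm:main}. Let $\fb\subseteq\fg$ be a subalgebra with a unipotent ideal $\fu$ such that $\fb/\fu$ is a torus. Then $x$ restricts to zero in $H^*(\fb)$.
\end{cor}
\begin{proof}
The algebra $u(\fb/\fu)$ is semisimple, so restriction $H^*(\fb)\to H^*(\fu)$ is injective by the Hochschild--Serre spectral sequence. If $\fu=0$, then $H^n(\fu)=0$ and we are done. Otherwise, Proposition \ref{prop:duflot} provides $\phi\in\fu^*$ such that $z_\phi$ is a non-zero-divisor in $H^*(\fu)$. Extend $\phi$ to a linear form on $\fg$. Restricting the equation $z_\phi x=0$ to $\fu$ shows that $x$ restricts to zero there.
\end{proof}

\begin{rem}
The proof of Corollary \ref{cor:detection} also shows that $H^*(\fb)$ has positive depth whenever $\fb$ is an extension of a torus by a nonzero unipotent ideal. In positive characteristic, a solvable Lie algebra need not have this form. We do not know whether depth zero and positive Krull dimension can occur together for a solvable Lie algebra, nor whether $p+1$ is the least degree of a nonzero class as in Theorem \ref{thm:main}.
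\end{rem}

\end{document}
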